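\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\T}{\mathbb T}
\newcommand{\A}{\mathcal A}
\newcommand{\cP}{\mathcal P}
\newcommand{\cT}{\mathcal T}
\newcommand{\cG}{\mathcal G}
\newcommand{\e}{\varepsilon}
\newcommand{\ph}{\varphi}
\newcommand{\Mat}{\mathrm M_{m\times n}(\R)}
\newcommand{\DI}{\mathrm{DI}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\Leb}{\operatorname{Leb}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\title[Dimension spectra for affine forms]{Exact dimension spectra for affine forms with an arbitrary irrational shift}
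\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that fixing an irrational shift does not change the large deviation rates of the diagonal flow on the space of affine lattices, for a large class of observables. No Diophantine condition on the shift is needed. This gives exact Hausdorff and packing dimensions in the singly metric theory of $m\times n$ affine forms. For example, for every $\e>0$ and $\rho\in[0,1]$, consider the affine forms whose $\e$-Dirichlet system is solvable on a set of scales of density $\rho$. Every slice of this set with a fixed irrational shift has dimension exactly $m$ less than the whole set.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Fix $m,n\in\N$, put $d=m+n$, and let $\|\cdot\|$ be the supremum norm on vectors. Given $\theta\in\Mat$, $\xi\in\R^m$ and $\e>0$, consider the system
\begin{equation}\label{eq:sys}
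\|p+\theta q+\xi\|^m\le \e e^{-t},\qquad \|q\|^n\le e^{t}.
\end{equation}
For $0\le\rho\le1$, let $\DI(\e,\rho)$ be the set of pairs $(\theta,\xi)$ such that
\[
\lim_{T\to\infty}\frac1T\Leb\{t\in[0,T]:\text{\eqref{eq:sys} has a solution }(p,q)\in\Z^m\times\Z^n\}=\rho .
\]
The pairs in $\bigcap_{\e>0}\DI(\e,1)$ are called \emph{singular on average}. For a set $E$ of pairs, write $E^\xi=\{\theta:(\theta,\xi)\in E\}$. We call $\xi$ \emph{irrational} if $\xi\notin\mathbb Q^m$.

\begin{rem}
When $\xi\notin\Z^m$, requiring $q\ne0$ does not change these definitions.
\end{rem}

Kleinbock and Wadleigh \cite[\S7]{KW}, and Das, Fishman, Simmons and Urba\'nski \cite[\S5.8]{DFSU}, asked for a dimension theory of inhomogeneous approximation in which one of $\theta,\xi$ is fixed. For a fixed matrix, see the recent work of Kim and Neckrasov \cite{KN}. A fixed shift is difficult for a dynamical reason. The matrices then parametrize only part of an unstable leaf, and a given slice of a fractal subset of that leaf may be much larger or much smaller than a typical slice.

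Aggarwal \cite{Ag} proved that, for every shift, the singular-on-average matrices have dimension at most $mn-\frac{mn}{m+n}$. Mirzadeh \cite{Mi} showed that, for $d\ge3$, this is the exact dimension of the singular matrices with a non-integral rational shift, and of the infinitely badly approximable matrices with any non-integral shift. At the other extreme, the badly approximable matrices with a fixed shift have dimension $mn$ \cite{ET}, and Kim, Kim and Lim \cite{KKL} bounded the dimension of the $\e$-badly approximable ones from above.

This paper treats the range between $mn-\frac{mn}{m+n}$ and $mn$. For conditions on time averages, we show that no irrational shift is exceptional there. The main results are Theorems~\ref{thm:pressure} and~\ref{thm:dim}. Here are two consequences.

\begin{cor}\label{cor:main}
For every $\e>0$ there is a continuous convex function $I_\e:[0,1]\to[0,1]$ such that, for every $\rho\in[0,1]$ and every irrational $\xi\in\R^m$,
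\[
\dim_H\DI(\e,\rho)^\xi=\dim_P\DI(\e,\rho)^\xi=\dim_H\DI(\e,\rho)-m=mn-\frac{mn}{m+n}\,I_\e(\rho).
\]
The function $I_\e$ is defined in terms of Haar measure alone, by \eqref{eq:I} applied to the function $\ph_\e$ of Lemma~\ref{lem:Dani}.
\end{cor}

\begin{cor}\label{cor:sing}
For every irrational $\xi$, the set of $\theta$ such that $(\theta,\xi)$ is singular on average has Hausdorff and packing dimension $mn-\frac{mn}{m+n}$. Thus Aggarwal's bound for this set is attained.
\end{cor}

\begin{rem}
Liouville shifts are allowed, as are shifts with rationally dependent coordinates. Irrationality cannot be dropped, since $\DI(\e,1)^0=\Mat$. Corollary~\ref{cor:main} is of the same type as Furstenberg's slicing conjecture, proved by Shmerkin \cite{Shm} and Wu \cite{Wu}, but here every irrational slice also satisfies the matching lower bound.
\end{rem}

\begin{rem}
For a fixed irrational shift, almost every orbit equidistributes by \cite{Shi}. The effective equidistribution theorem of W.~Kim \cite{Ki} and the central limit theorem of Aggarwal, Das and Ghosh \cite{ADG} depend on the Diophantine type of the shift. Kim and Mor \cite{KMor} prove sub-Gaussian upper bounds for large deviations with respect to Haar measure on semisimple quotients. Theorem~\ref{thm:dim} identifies the exact large deviation rate for each irrational shift.
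\end{rem}

\begin{rem}
We treat equal weights only. If \eqref{eq:sys} is required to be solvable, or unsolvable, for \emph{all} large $t$, then Corollary~\ref{cor:main} gives an upper bound for the dimension. We do not prove a matching lower bound for those smaller sets.
\end{rem}

\subsection{Key Ideas of the Paper}
Weight each orbit segment by the exponential of a Birkhoff integral. The space of affine lattices is a torus bundle, and in the fibre the weighted segments define a walk on $\T^d$ by elements of $\mathrm{SL}_d(\Z)$. Its transition weights depend on the position. We normalize them by the largest growth rate seen away from torsion points of small order, in either direction of time. The walk is then essentially doubly substochastic.

Above the threshold that corresponds to dimension $mn-\frac{mn}{m+n}$, the walk contracts the $m$-dimensional energy of measures in two ways. A spatial estimate raises any small dimension to $m$, and a Fourier estimate raises $m$ to nearly $d$. The two ranges meet exactly, so no sum-product theorem is needed. The walk therefore avoids any prescribed set whose neighbourhood has very small Haar measure. Taking the set where the weights grow too fast gives the upper bound. Taking the set where they grow too slowly gives the lower bound.

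The sequence of closing lemma, dimension increase and spectral gap is familiar from effective equidistribution \cite{BFLM,BH}. For independent random maps, the spatial estimate is in the spirit of \cite{DKK} and the Fourier estimate in that of \cite{DD}. We control the cusp and the torsion points with Aggarwal's height function, which builds on \cite{EMM,KKLM,Shi}.

\subsection{Structure of the Paper}
Section~\ref{sec:main} states the theorems. Sections~\ref{sec:not} and~\ref{sec:height} collect notation and the properties of the height function. Section~\ref{sec:torus} proves a non-concentration estimate for general walks on the torus, and Section~\ref{sec:grids} transfers it to affine lattices. Sections~\ref{sec:f1} and~\ref{sec:f2} prove Theorems~\ref{thm:pressure} and~\ref{thm:dim}, respectively.

\section{Main Results}\label{sec:main}

\subsection{Homogeneous Spaces}
Let $G=\mathrm{SL}_d(\R)$, $\Gamma=\mathrm{SL}_d(\Z)$ and $\widetilde G=G\ltimes\R^d$. Let $Y$ be the space of \emph{grids} $y=\Lambda+v$, where $\Lambda\subset\R^d$ is a unimodular lattice. Let $\nu$ be its $\widetilde G$-invariant probability measure, and let $X\subset Y$ be the space of lattices. Put $\ell(y)=\min_{x\in y}\|x\|$.

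For $q\in\N$, the map $y\mapsto qy:=\Lambda+qv$ preserves $\nu$ and commutes with $G$. Let $Y_Q$ be the set of $y$ such that $qy\in X$ for some $q\le Q$. A grid is \emph{non-torsion} if it lies in no $Y_Q$. The grid $y_\xi=\Z^d+(\xi,0)$ is non-torsion exactly when $\xi$ is irrational. Set
\[
a_t=\begin{pmatrix}e^{t/m}I_m&\\&e^{-t/n}I_n\end{pmatrix},\quad
u(\theta)=\begin{pmatrix}I_m&\theta\\&I_n\end{pmatrix},\quad
\chi=\frac{d}{mn},\quad S_T\ph(y)=\int_0^T\ph(a_ty)\,dt .
\]
Then $a_tu(\theta)a_{-t}=u(e^{\chi t}\theta)$. Let $C_u(Y)$ be the space of bounded real functions $\ph$ such that $\sup_y|\ph(gy)-\ph(y)|\to0$ as $g\to1$ in $\widetilde G$.

\subsection{Dani's correspondence}

\begin{lem}\label{lem:Dani}
The function $\ph_\e(y)=\Leb\{s\in[0,1]:\ell(a_sy)\le\e^{1/d}\}$ belongs to $C_u(Y)$. Moreover, $(\theta,\xi)\in\DI(\e,\rho)$ if and only if $T^{-1}S_T\ph_\e(u(\theta)y_\xi)\to\rho$.
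\end{lem}

\begin{proof}
Put $r=\e^{1/d}$. The system \eqref{eq:sys} is solvable exactly when $\ell(a_{t-n\log r}u(\theta)y_\xi)\le r$. This gives the second claim.

For the first, let $y_k\in Y$ and $g_k\to1$. Along a subsequence, $y_k$ and $g_ky_k$ converge in the Chabauty--Fell topology to the same set $\Sigma$, which is empty or a coset of a closed subgroup. By dominated convergence, it suffices to show that $\ell(a_s\Sigma)=r$ for only finitely many $s\in[0,1]$.

Since $\Sigma$ is a locally finite union of affine subspaces, we may assume that $\Sigma=x+W$ with $W$ a proper subspace. By duality, $\ell(a_s\Sigma)$ is the maximum of $(w\cdot x)/\|a_{-s}w\|_1$ over non-zero $w\in W^\perp$. The maximum is attained on an extreme ray of the intersection of $W^\perp$ with an orthant. There are finitely many such rays, and for each of them the equation $w\cdot x=r\|a_{-s}w\|_1$ has at most two solutions $s$.
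\end{proof}

\subsection{Pressure for fixed shift}
For $\ph\in C_u(Y)$, define
\[
Z_T(y)=\int_{[0,1]^{mn}}e^{S_T\ph(u(\theta)y)}\,d\theta,\qquad
P(\ph)=\limsup_{T\to\infty}\frac1T\log\int_Ye^{S_T\ph}\,d\nu,
\]
and $P^*(\ph)=\max\{P(\ph),\sup\ph-1\}$.

\begin{defn}\label{def:adm}
A function $\ph\in C_u(Y)$ is \emph{admissible} if at least one of the following holds:
\begin{enumerate}
\item[(a)] $P(\ph)>\sup\ph-1$;
\item[(b)] $\ph(y)\to\sup\ph$ as $\ell(y)\to0$;
\item[(c)] $\ph(y)\to\sup\ph$ as $\ell(y)\to\infty$.
\end{enumerate}
\end{defn}

Jensen's inequality gives $P(\ph)\ge\int\ph\,d\nu$. Hence every function in $C_u(Y)$ of oscillation less than $1$ is admissible.

\begin{thm}\label{thm:pressure}
Let $\ph\in C_u(Y)$ and $\delta>0$. There is $Q\in\N$ such that, for every compact $\Omega\subset Y\setminus Y_Q$ and all large $T$,
\[
\sup_\Omega Z_T\le e^{(P^*(\ph)+\delta)T}.
\]
If $\ph$ is admissible, then $P^*(\ph)=P(\ph)$, and also $\inf_\Omega Z_T\ge e^{(P(\ph)-\delta)T}$. In particular, for admissible $\ph$ and every non-torsion $y$,
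\[
\lim_{T\to\infty}\frac1T\log Z_T(y)=P(\ph).
\]
\end{thm}

\subsection{Dimension for fixed shift}
Let $\ph\in C_u(Y)$, and let $\mathcal J\ni0$ be an open interval such that $\beta\ph$ is admissible for all $\beta\in\mathcal J$. The function $\Pi(\beta)=P(\beta\ph)$ is convex. Let $[\alpha_-,\alpha_+]$ be the closed convex hull of the values of $\Pi'$ at its points of differentiability in $\mathcal J$, and put
\begin{equation}\label{eq:I}
I(\alpha)=\sup_{\beta\in\R}\big(\beta\alpha-P(\beta\ph)\big).
\end{equation}

\begin{thm}\label{thm:dim}
Let $\alpha\in[\alpha_-,\alpha_+]$ and let $y$ be non-torsion. Then $0\le I(\alpha)\le1$, and the following hold.
\begin{enumerate}
\item The set $\{\theta:T^{-1}S_T\ph(u(\theta)y)\to\alpha\}$ has Hausdorff and packing dimension $mn-I(\alpha)/\chi$.
\item The set $\{(\theta,\xi):T^{-1}S_T\ph(u(\theta)y_\xi)\to\alpha\}$ has Hausdorff and packing dimension $m+mn-I(\alpha)/\chi$.
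\item The upper and lower limits, as $T\to\infty$, of
\[
\frac1T\log\Leb\{\theta\in[0,1]^{mn}:|S_T\ph(u(\theta)y)-\alpha T|<\delta T\}
\]
both tend to $-I(\alpha)$ as $\delta\to0$.
\end{enumerate}
\end{thm}

\section{Notation}\label{sec:not}

We write $|v|$ for the Euclidean norm, $\|g\|$ for the Euclidean operator norm, and $v=(v^+,v^-)\in\R^m\times\R^n$. Fix a right-invariant Riemannian metric on $\widetilde G$. A bounded function $\ph$ is \emph{Lipschitz} if $|\ph(gy)-\ph(y)|\ll\dist(g,1)$. By convolution, such functions are uniformly dense in $C_u(Y)$.

\subsection{Time reversal}
Exchanging the two blocks of coordinates carries $a_{-t}$ and $u(\theta)^\top$ to the corresponding matrices for the pair $(n,m)$. So each statement below has a time-reversed version, whose objects we mark with a check. For example,
\[
\check Z_T(y)=\int_{[0,1]^{mn}}\exp\Big(\int_0^T\ph(a_{-s}u(\theta)^\top y)\,ds\Big)d\theta .
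\]
Time reversal does not change $P(\ph)$, because $\nu$ is invariant.

\subsection{Averaging operators}
Let $\cT=\frac{\log2}{\chi}\Z_{\ge0}$. For $t\in\cT$, the set $D_t=e^{-\chi t}\Z^{mn}\cap[0,1)^{mn}$ has $e^{dt}$ elements, and $D_{t+s}=D_t+e^{-\chi t}D_s$. We regard elements of $D_t$ as words of binary digits, of \emph{length} $t$. Define
\[
\A_tf(y)=\A^\ph_tf(y)=e^{-dt}\sum_{\theta\in D_t}e^{S_t\ph(u(\theta)y)}f(a_tu(\theta)y).
\]
Subscripts of $\A$ always lie in $\cT$. We have $\A^0_{t+s}=\A^0_t\A^0_s$.

On a cube of side $e^{-\chi t}$, the function $\theta\mapsto S_t\ph(u(\theta)y)$ varies by $o(t)$, uniformly in $y$. It varies by $O(1)$ if $\ph$ is Lipschitz. In that case, for $f\ge0$,
\begin{equation}\label{eq:mult}
\A_t1\asymp Z_t,\qquad \A_{t+s}f\asymp\A_t\A_sf .
\end{equation}

\begin{lem}\label{lem:dist}
Let $\ph$ be Lipschitz and $t$ large. Let $0\le s\le T\ll t$ and $|v|\ll e^{-T}$, and let $g\in G$ satisfy $\dist(g,1)\ll1/t$. Put $y'=gy+v$.
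\begin{enumerate}
\item If $g$ is block lower triangular, then $S_s\ph(y')=S_s\ph(y)+O(1)$.
\item If $U,U'$ are fixed closed cubes with $U$ in the interior of $U'$, then
\[
\int_Ue^{(S_T-S_s)\ph(u(\theta)y')}d\theta\ll\int_{U'}e^{(S_T-S_s)\ph(u(\theta)y)}d\theta .
\]
The same holds with $y$ and $y'$ exchanged.
\end{enumerate}
\end{lem}

\begin{proof}
In (1), for $0\le r\le T$ we have $\dist(a_rga_{-r},1)\ll1/t$ and $|a_rv|\ll e^{r-T}$. Integrate in $r$. For (2), write $u(\theta)g=bu(\theta')$ with $b$ block lower triangular. Then $\dist(b,1)\ll1/t$, and $\theta\mapsto\theta'$ is $C^1$-close to the identity. Now apply (1).
\end{proof}

The next estimate is the simplest case of the integral inequalities in \cite{KKLM}.

\begin{lem}\label{lem:int}
For $t\ge1$ and $|v|=1$,
\[
\int_{[-1,1]^{mn}}\big(|a_tu(\theta)v|^{-m}+|a_{-t}u(\theta)^\top v|^{-n}\big)\,d\theta\ll te^{-t}.
\]
\end{lem}

\begin{proof}
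By time reversal, it suffices to treat the first term. If $|v^-|$ is less than a small constant, that term is $O(e^{-t})$ pointwise. Otherwise $x=v^++\theta v^-$ has bounded density on a bounded subset of $\R^m$, and $\int_{|x|\ll1}(e^{t/m}|x|+e^{-t/n})^{-m}dx\ll te^{-t}$.
\end{proof}

\section{Height Function}\label{sec:height}

For $y=\Lambda+v$, let $1/\omega_l(y)$ be the least covolume of a subgroup of $\Lambda$ of rank $l$. Put $H=\max\{1,\omega_1,1/\ell\}$.

\begin{lem}\label{lem:F}
For every $\eta\in(1/2,1)$ there is a function $F:Y\to[1,\infty]$ in $L^{1+1/d}(\nu)$ such that
\[
H^{1/2}\ll F\ll H^{d^2},\qquad \A_t^0F\ll e^{-\eta t}F+1,
\]
and $F(gy)\asymp F(y)$ for $g$ in any fixed compact subset of $G$.
\end{lem}

\begin{proof}
We use \cite[Prop.~8.6]{Ag}, with exponents chosen as in \cite[\S9]{Ag}. It provides $\eta'\in(\eta,1)$, $C>0$ and exponents $\eta_l$, slightly smaller than $m/l$ for $l\le m$ and than $n/(d-l)$ for $l>m$, with the following property. For every $t>0$ there are $\kappa\in(0,1)$ and $b$ such that
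\[
F=\kappa^{-2}+\kappa^{-1}\sum_{l=1}^{d-1}\omega_l^{\eta_l}+\ell^{-\eta_1}
\quad\text{satisfies}\quad
\int_{[0,1]^{mn}}F(a_tu(\theta)y)\,d\theta\le Ce^{-\eta't}F(y)+b .
\]
The constants in $F(gy)\asymp F(y)$ do not depend on $\kappa$. So we may replace the integral by $\A^0_tF$, fix one large $t\in\cT$, and iterate.

The comparison with $H$ follows from Minkowski's bound $\omega_l\ll\omega_1^l$. Finally, $\eta_l\le d-1$, and both $\omega_l$ and $1/\ell$ lie in $L^r(\nu)$ for $r<d$. For $\omega_l$ this is \cite[Lem.~3.10]{EMM}, and for $1/\ell$ it follows from $\nu\{\ell\le s\}\le(2s)^d$.
\end{proof}

Put $V_Q(y)=\sum_{q\le Q}F(qy)$. This function is bounded on compact subsets of $Y\setminus Y_Q$, and its sublevel sets are relatively compact there. With a constant $C_\eta$ independent of $Q$ and $t$,
\begin{equation}\label{eq:marg}
\A^0_tV_Q\le C_\eta(e^{-\eta t}V_Q+Q).
\end{equation}

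\begin{lem}\label{lem:wm}
Let $\ph\le0$ be Lipschitz, let $p>-\eta$, and fix $Q$. If $Z_T\ll e^{pT}V_Q$ for all $T$, then
\[
\A_TV_Q\ll e^{p(T-s)}(e^{-\eta s}V_Q+1)\qquad(0\le s\le T).
\]
\end{lem}

\begin{proof}
By \eqref{eq:mult} and \eqref{eq:marg}, a large fixed $s_0\in\cT$ satisfies $\A_{T+s_0}V_Q\le\frac12e^{ps_0}\A_TV_Q+O(Z_T)$. Iterating gives $\A_TV_Q\ll e^{pT}V_Q$. For the general case, round $s$ down to $\cT$ and use $\A_TV_Q\ll\A^0_s\A_{T-s}V_Q$.
\end{proof}

\section{Non-concentration in Generalized Setup}\label{sec:torus}

\begin{defn}
Let $0<c\le1$ and let $\tau$ be large. A \emph{$(\tau,c)$-kernel} is a family $k=(k_\gamma)_{\gamma\in\Gamma}$ of functions $\T^d\to[0,\infty)$ with the following properties, where $k^+_\gamma(z)$ is the supremum of $k_\gamma$ on the closed ball $B(z,\tau^{-2})$.
\begin{enumerate}
\item[(K1)] $k_\gamma=0$ unless $\|\gamma\|,\|\gamma^{-1}\|\le\tau^2$.
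\item[(K2)] $\sum_\gamma k_\gamma^+(z)\le1$ and $\sum_\gamma k^+_\gamma(\gamma^{-1}z)\le1$ for all $z$.
\item[(K3)] $\sum_\gamma(\sup k_\gamma)\big(|\gamma v|^{-m}+|\gamma^{-1}v|^{-n}+|\gamma^{-\top}v|^{-n}\big)\le\tau^{-c}$ whenever $|v|=1$.
\end{enumerate}
\end{defn}

For a finitely supported measure $\mu$ on $\T^d$, put
\[
k*\mu=\sum_\gamma\gamma_*(k_\gamma\mu),\qquad E_\mu(r)=r^{-m}\,\mu\otimes\mu\{\dist(z,z')\le r\}.
\]
By (K2), the mass of $k*\mu$ is at most that of $\mu$.

\begin{lem}\label{lem:energy}
For a $(\tau,c)$-kernel $k$ and $0<r\le\tau^{-4}$, we have both
\begin{align}
E_{k*\mu}(r)&\ll\tau^{-c}\log\tau\cdot\sup\{E_\mu(\rho):\rho\ge\tau^{-c/m}r\},\label{eq:space}\\
E_{k*\mu}(r)&\ll\tau^{-c}\log\tau\cdot\sup\{E_\mu(\rho):\tau^{-2}r\le\rho\le\tau^{c/n}r\}.\label{eq:fourier}
\end{align}
\end{lem}

\begin{proof}
Partition $\T^d$ into congruent cubes $\Delta$ of diameter between $\tau^{-2}/2$ and $\tau^{-2}$. Let $\mu_\Delta=\mu|_\Delta$, which we also view as a measure on a cube in $\R^d$. Let $k_{\gamma,\Delta}=\sup_\Delta k_\gamma$, so that $\sum_\gamma k_{\gamma,\Delta}\le1$.

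Let $B=B(x,r)$. If $k_\gamma\neq0$, then $\gamma^{-1}B\subset B(\gamma^{-1}x,\tau^{-2})$. Therefore
\[
(k*\mu)(B)\le\sum_\gamma k^+_\gamma(\gamma^{-1}x)^{1/2}\sum_\Delta k_{\gamma,\Delta}^{1/2}\,\mu_\Delta(\gamma^{-1}B),
\]
and each inner sum has $O(1)$ non-zero terms. Cauchy--Schwarz and the second part of (K2) give $(k*\mu)(B)^2\ll\sum_{\gamma,\Delta}k_{\gamma,\Delta}\,\mu_\Delta(\gamma^{-1}B)^2$. Integrating over $x$, we obtain
\begin{equation}\label{eq:CS}
r^mE_{k*\mu}(r)\ll\sum_{\gamma,\Delta}k_{\gamma,\Delta}\;\mu_\Delta\otimes\mu_\Delta\{|\gamma(z-z')|\le2r\}.
\end{equation}
Here $z-z'$ is computed in $\R^d$. This is legitimate because $\gamma^{-1}$ sends vectors of length at most $2r$ to vectors of length at most $2\tau^{-2}$.

We first prove \eqref{eq:space}. By (K3),
\[
\sum_\gamma k_{\gamma,\Delta}1_{\{|\gamma v|\le2r\}}\le\min\{1,\tau^{-c}(2r/|v|)^m\},
\]
and the sum vanishes if $|v|>2\tau^2r$. Put $\rho_0=\tau^{-c/m}r$. Pairs with $|z-z'|\le\rho_0$ contribute at most $\tau^{-c}r^mE_\mu(\rho_0)$ to \eqref{eq:CS}. Each of the remaining $O(\log\tau)$ dyadic ranges $\rho/2<|z-z'|\le\rho$ contributes $O(\tau^{-c}r^mE_\mu(\rho))$. This proves \eqref{eq:space}.

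For \eqref{eq:fourier}, majorize $1_{B(0,2)}$ by a Schwartz function whose Fourier transform is supported in the unit ball. Since $\det\gamma=1$, Fourier inversion gives
\[
\mu_\Delta\otimes\mu_\Delta\{|\gamma(z-z')|\le2r\}\ll r^d\int_{|\gamma^{-\top}w|\le1/r}|\widehat{\mu_\Delta}(w)|^2\,dw .
\]
By (K3),
\[
\sum_\gamma k_{\gamma,\Delta}1_{\{|\gamma^{-\top}w|\le1/r\}}\le\min\{1,\tau^{-c}(r|w|)^{-n}\},
\]
and the sum vanishes if $|w|>\tau^2/r$. The same majorant, used on the frequency side, shows that
\[
\sum_\Delta\int_{|w|\le1/\rho}|\widehat{\mu_\Delta}|^2\ll\rho^{-d}\mu\otimes\mu\{\dist(z,z')\le\rho\}=\rho^{-n}E_\mu(\rho).
\]
Put $\rho_1=\tau^{c/n}r$. The ball $|w|\le1/\rho_1$ contributes $O(\tau^{-c}r^mE_\mu(\rho_1))$ to \eqref{eq:CS}. The other frequencies lie in $O(\log\tau)$ shells $1/(2\rho)<|w|\le1/\rho$ with $\tau^{-2}r\le\rho\le\rho_1$. Each shell contributes $O(\tau^{-c}r^mE_\mu(\rho))$.
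\end{proof}

\begin{prop}\label{prop:torus}
Given $c$ and $R\ge1$, there are $N,J_0\in\N$ such that the following holds for each $J\ge J_0$ and all large $\tau$. Put $Q=\lceil\tau^N\rceil$, and suppose that $\dist(qz,0)\ge Q^{-7}$ for $1\le q\le Q$. Let $\mu=k^J*\cdots*k^1*\delta_z$, where the $k^i$ are $(\tau,c)$-kernels. Then
\[
\mu(S)\le\tau^{2d+1}\Leb(S')^{1/2}
\]
for every $S\subset\T^d$, where $S'$ is the $\tau^{-R}$-neighbourhood of $S$.
\end{prop}

\begin{proof}
Put
\[
J_3=\lceil nR/c\rceil,\quad J_1=\lceil2m(2J_3+R)/c\rceil,\quad N=2dJ_1+1,\quad J_2=\lceil8m(N+1)/c\rceil,
\]
and $J_0=J_1+J_2+J_3$. Let $\mu_j$ be the measure after $j$ steps, and let $E_j=E_{\mu_j}$. The symbol $\lesssim$ allows a factor $(\log\tau)^{O(J)}$.

\smallskip\noindent{\bf Observation 1:} $\mu_{J_1}(B(x,Q^{-8}))\le2^{J_1}\tau^{-cJ_1/2}$ for every $x$.

\noindent{\bf Explanation:} A word $(\gamma_1,\dots,\gamma_{J_1})$ has weight $\prod_ik^i_{\gamma_i}(z_{i-1})$, where $z_i=\gamma_i\cdots\gamma_1z$. Consider the words of positive weight whose product $\gamma=\gamma_{J_1}\cdots\gamma_1$ sends $z$ into the ball.

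Each row $w$ of a difference of two such products is integral, with $|w|\le2\tau^{2J_1}$ and $\dist(w\cdot z,\Z)\le2Q^{-8}$. Suppose that $d$ of these rows were independent, with determinant $\pm q$, $q\geq 1$. Then $q\le Q$, and Cramer's rule would give $\dist(qz,0)<Q^{-7}$. This is excluded. Hence there is $v\ne0$ such that $v'=\gamma v$ is the same for all our words.

Put $v_i=\gamma_i\cdots\gamma_1v$, and fix the set of indices $i$ with $|v_i|\le|v_{i-1}|$. There are $2^{J_1}$ possibilities for this set.

If it has at least $J_1/2$ elements, sum the weights over $\gamma_{J_1},\dots,\gamma_1$ in that order. Every sum is at most $1$ by (K2). For an index in the set, it is at most $\tau^{-c}$ by (K3).

Otherwise, put $x_i=(\gamma_{J_1}\cdots\gamma_{i+1})^{-1}x$. Then $\dist(z_i,x_i)\le\tau^{-2}$, so $k^i_{\gamma_i}(z_{i-1})\le(k^i_{\gamma_i})^+(\gamma_i^{-1}x_i)$. Both $x_i$ and $v_i$ are determined by $x$, $v'$ and the letters after $\gamma_i$. Sum over $\gamma_1,\dots,\gamma_{J_1}$ in that order. Every sum is at most $1$. For an index outside the set we have $|\gamma_i^{-1}v_i|<|v_i|$, so the sum is at most $\tau^{-c}$ by (K3).

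\smallskip\noindent{\bf Observation 2:} $E_{J-J_3}(r)\lesssim\tau^{4m}$ for $r\ge r_1:=\tau^{-2J_3-R}$.

\noindent{\bf Explanation:} We claim that, for all $r>0$,
\[
E_{J_1+j}(r)\lesssim\tau^{-cJ_1/2}r^{-m}+\tau^{-cj}Q^{8m}+\tau^{4m}.
\]
For $j=0$ this follows from Observation 1. The inductive step is \eqref{eq:space} when $r\le\tau^{-4}$, and the bound is trivial for larger $r$. Now take $j=J-J_1-J_3\ge J_2$.

\smallskip\noindent{\bf Observation 3:} $E_J(r)\lesssim\tau^{4d}r^n$ for $r=\tau^{-R}$.

\noindent{\bf Explanation:} We claim that, for $0\le j\le J_3$ and $r\ge\tau^{2j}r_1$,
\[
E_{J-J_3+j}(r)\lesssim\tau^{4d}r^n+\tau^{4m-cj}.
\]
For $j=0$ this is Observation 2. The inductive step is \eqref{eq:fourier} when $r\le\tau^{-4}$. For larger $r$, use $r^{-m}\le\tau^{4d}r^n$. Now take $j=J_3$.

\smallskip
Finally, for $r=\tau^{-R}$ we have $r^d\mu(S)\ll\int_{S'}\mu(B(x,r/2))\,dx$. Cauchy--Schwarz gives
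\[
\mu(S)^2\ll\Leb(S')\,r^{-n}E_J(r)\lesssim\tau^{4d}\Leb(S').\qedhere
\]
\end{proof}

\section{Non-concentration for Affine Lattices}\label{sec:grids}

In this section $\ph\le0$ is Lipschitz, $\eta\in(1/2,1)$, $p\in(-\eta,0]$ and $c=p+\eta$. We consider the hypothesis that, for some $\e>0$ and $Q_0\in\N$,
\begin{equation}\label{eq:H}
Z_T\ll e^{(p+\e)T}V_{Q_0}\quad\text{and}\quad\check Z_T\ll e^{(p+\e)T}\check V_{Q_0}\qquad\text{for all }T.
\end{equation}
Write $V=V_{Q_0}$. The parameter $t\in\cT$ will be taken large after all the others are fixed. Implied constants do not depend on $t$, on the grid, or on the number $Q$ below.

By Lemma~\ref{lem:wm}, hypothesis \eqref{eq:H} gives
\begin{equation}\label{eq:gain}
e^{-pT}\A_TV\ll e^{\e T}(e^{-cs}V+e^s)\qquad(0\le s\le T).
\end{equation}
A \emph{step} is one of the two operators $e^{-pt}\A_t$ and $\A^0_t$. By \eqref{eq:gain} and \eqref{eq:marg}, every step $\cP$ satisfies, for $0\le s\le t$ and all $Q$,
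\begin{equation}\label{eq:step}
\cP V\ll e^{\e t}(e^{-cs}V+e^s),\qquad \cP V_Q\ll e^{-ct}V_Q+e^tQ .
\end{equation}
In particular, $\cP V\ll e^{\e t}V$. Put $M=8d+8$. Given $R\ge1$ and $B\subset Y$, let
\[
B^+=\{gy+v:\ y\in B,\ g\in G,\ \dist(g,1)<1/t,\ |v|<e^{-Rt}\}.
\]

\begin{prop}\label{prop:avoid}
Given $c$ and $R$, there are $N,J_0\in\N$, and for each $J\ge J_0$ a number $\e_1=\e_1(d,c,R,J)\in(0,c/2)$, with the following property. Suppose that \eqref{eq:H} holds with $\e\le\e_1$. Let $t$ be large, let $Q=\lceil e^{2Nt}\rceil$, and let $\cP_1,\dots,\cP_J$ be steps. If $\nu(B^+)\le e^{-Mt}$ and $V_Q(y)\le Q^3$, then
\[
\cP_1\cdots\cP_J1_B(y)\le e^{-\e_1t}V(y).
\]
\end{prop}

\begin{proof}
Take $N,J_0$ from Proposition~\ref{prop:torus}, applied with $c/2$ and $R$. Put $\tau=e^{2t}$. Let $\sigma>0$ be small in terms of $d$ and $J$, and set
\[
\e_1=\frac{c\sigma}{J+2},\qquad K=\{V\le e^{2\sigma t}\}.
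\]
We write $A\preceq A'$ if $A\le e^{C\sigma t}A'$ for large $t$, where $C$ depends only on $d$.

The quantity to be bounded is a weighted sum over paths $y=y_0,\dots,y_J$. Outside $K$ we have $\cP_iV\ll e^{(\e-c\sigma)t}V$, by \eqref{eq:step} with $s=\sigma t$. Also $1_{Y\setminus K}\le e^{-2\sigma t}V$. Hence the paths with some $y_i\notin K$ contribute
\begin{equation}\label{eq:out}
O\big(e^{(J\e-c\sigma)t}V(y)\big)=O\big(e^{-2\e_1t}V(y)\big).
\end{equation}
It remains to show that the paths in $K$ contribute at most $e^{-t}$.

By reduction theory, we may write each $x\in K$ as $g_x(\Z^d+z_x)$, with $z_x\in\T^d$ and $\|g_x^{\pm1}\|\preceq1$. Choose $C_1=C_1(d)$ so that
\[
\cG=\{g\in G:\|g^{\pm1}\|\le e^{C_1\sigma t}\}
\]
contains $u(\theta)g_x$ for all $x\in K$ and $\theta\in[0,1]^{mn}$. Cover $\cG$ by $\preceq1$ open balls in $G$ of radius $1/(2t)$, centred in $\cG$.

A \emph{passage} with label $\gamma\in\Gamma$ is a triple $(g,z,g')\in\cG\times\T^d\times\cG$ such that $a_tg=g'\gamma$, and such that $V\le e^{3\sigma t}$ at both
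\[
x=g(\Z^d+z)\qquad\text{and}\qquad a_tx=g'(\Z^d+\gamma z).
\]
For the step $e^{-pt}\A_t$, let $k_\gamma(z)$ be the supremum of $e^{S_t\ph(x)-(d+p)t}$ over passages with label $\gamma$ and middle entry $z$. An empty supremum is $0$. For the step $\A_t^0$, replace $\ph$ and $p$ by $0$ here and below.

\smallskip\noindent{\bf Observation 1:} Take passages with distinct labels whose first entries lie in one of the balls, and let $g_0$ be one of these entries. Write each first entry as $bu(\theta_\gamma)g_0$, with $b$ block lower triangular and $\dist(b,1),|\theta_\gamma|\ll1/t$. If $|\theta-\theta_\gamma|\ll e^{-\chi t}$, then
\begin{equation}\label{eq:label}
\gamma=h\,a_tu(\theta)g_0\qquad\text{with }\|h^{\pm1}\|\preceq1 .
\end{equation}
Moreover, each cube of side $e^{-\chi t}$ contains $\theta_\gamma$ for $\preceq1$ labels.

\noindent{\bf Explanation:} Take $h=g'^{-1}(a_tba_{-t})u(e^{\chi t}(\theta_\gamma-\theta))$. If two labels correspond to the same cube, then \eqref{eq:label} shows that the integer matrix $\gamma_1\gamma_2^{-1}$ has norm $\preceq1$.

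\smallskip\noindent{\bf Observation 2:} For some $C_2=C_2(d)$, the family $e^{-C_2\sigma t}k$ is a $(\tau,c/2)$-kernel.

\noindent{\bf Explanation:} Labels satisfy $\|\gamma^{\pm1}\|\le e^{2t}$, which gives (K1).

Fix $z$. For each $\gamma$ with $k^+_\gamma(z)>0$, select a passage attaining at least half of this supremum. Group the selected passages according to the balls. In one group, let $x_0$ be the grid of the passage that provides $g_0$. The grids of this group have the form $bu(\theta_\gamma)x_0+v$ with $|v|\le e^{-t}$. By Lemma~\ref{lem:dist}(1), Observation 1 and \eqref{eq:H}, the group contributes
\[
\preceq e^{-pt}\int_{[-1,1]^{mn}}e^{S_t\ph(u(\theta)x_0)}\,d\theta\ll e^{\e t}V(x_0)\preceq1
\]
to $\sum_\gamma k_\gamma^+(z)$. This argument only needs the middle entries to lie within $e^{-2t}$ of $z$.

Now $(g,z',g')\mapsto(g',\gamma z',g)$ turns a passage into a passage for the reversed flow, with label $\gamma^{-1}$ and the same weight. If $z'$ is within $\tau^{-2}$ of $\gamma^{-1}z$, then $\gamma z'$ is within $e^{-2t}$ of $z$. Also $\check V_{Q_0}\ll V^{2d^2}$ by Lemma~\ref{lem:F}. So the same argument, with the second half of \eqref{eq:H}, gives $\sum_\gamma k^+_\gamma(\gamma^{-1}z)\preceq1$.

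For (K3), note that $k_\gamma\le e^{-(d+p)t}$, and select one passage for each label. Let $|v|=1$. By Observation 1 and Lemma~\ref{lem:int}, one group contributes
\[
\preceq e^{-pt}\int_{[-1,1]^{mn}}|a_tu(\theta)g_0v|^{-m}d\theta\preceq e^{-(1+p)t}\le\tau^{-c/2}
\]
to $\sum_\gamma(\sup k_\gamma)|\gamma v|^{-m}$. The term with $\gamma^{-1}$ follows by time reversal. For the term with $\gamma^{-\top}$, take the inverse transpose of \eqref{eq:label} and use the second term in Lemma~\ref{lem:int}.

\smallskip\noindent{\bf Observation 3:} Let $S=\{z_x:x\in B\cap K\}$. Its $\tau^{-R}$-neighbourhood $S'$ satisfies $\Leb(S')\preceq\nu(B^+)$.

\noindent{\bf Explanation:} Let $O$ be one of the balls. Let $S_O$ consist of the points $z_x$ with $x\in B\cap K$ and $g_x\in O$. Then $B^+$ contains $g(\Z^d+z)$ for all $g\in O$ and $z\in S_O'$. The projection $O\to G/\Gamma$ has multiplicity $\preceq1$, so its image has measure $\succeq1$. Hence $\Leb(S_O')\preceq\nu(B^+)$. Sum over $O$.

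\smallskip
We can now compare the paths in $K$ with a walk on the torus. If $x$ and $x'=a_tu(\theta)x$ lie in $K$, with $\theta\in D_t$, then $(u(\theta)g_x,z_x,g_{x'})$ is a passage, and its label satisfies $z_{x'}=\gamma z_x$. If $\theta_1,\theta_2$ give the same label from $x$, then $u(e^{\chi t}(\theta_1-\theta_2))\in\cG\cG^{-1}$. So each label arises $\preceq1$ times.

Thus the paths in $K$ contribute at most $e^{O_d(J\sigma t)}\mu(S)$, where $\mu$ is obtained from $\delta_{z_y}$ by $J$ kernels. The bound $V_Q(y)\le Q^3$ gives $\ell(qy)\gg Q^{-6}$, and hence $\dist(qz_y,0)\ge Q^{-7}$, for $q\le Q$. By Proposition~\ref{prop:torus} and Observation 3, the contribution is at most
\[
e^{O_d(J\sigma t)}e^{(4d+2)t}e^{-Mt/2}\le e^{-t}.
\]
Together with \eqref{eq:out}, this proves the proposition.
\end{proof}

\section{Final Proof I}\label{sec:f1}

\subsection{The upper bound}

\begin{prop}\label{prop:upper}
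Let $\ph\le0$ be Lipschitz and $\eta\in(1/2,1)$. Then, for every $\e>0$, there is $Q_0$ such that \eqref{eq:H} holds with $p=\max\{P(\ph),-\eta\}$.
\end{prop}

\begin{proof}
Let $p^+\le0$ be the infimum of the numbers $p'$ such that $Z_T\ll e^{p'T}V_Q$ for some $Q$. Define $p^-$ in the same way for the reversed flow. By symmetry we may assume that $p^+\ge p^-$. Suppose, for a contradiction, that $p^+>\max\{P(\ph),-\eta\}$. In this proof we apply Section~\ref{sec:grids} with $p=p^+$. Then \eqref{eq:H} holds for every $\e>0$, with $Q_0$ depending on $\e$.

Choose $R\in\N$ with $(p-P(\ph))R\ge M+2$. Take $N$, $J=J_0$ and $\e_1$ from Proposition~\ref{prop:avoid}. Then take $\e$ small in terms of these constants, and finally take $t$ large. Put $Q=\lceil e^{2Nt}\rceil$.

Let $f=e^{-pRt}Z_{Rt}$ and $B=\{f>e^{-t}\}$. By Lemma~\ref{lem:dist}(2) and Markov's inequality,
\[
\nu(B^+)\ll e^{t-pRt}\int e^{S_{Rt}\ph}\,d\nu,\qquad\text{so}\qquad\nu(B^+)\le e^{-Mt}.
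\]
By \eqref{eq:gain} with $s=\e_1t/2$,
\[
f\ll e^{-t}+e^{\e Rt}\big(e^{-c\e_1t/2}V+e^{\e_1t/2}1_B\big).
\]
Apply $(e^{-pt}\A_t)^J$, and put $T=(J+R)t$. Proposition~\ref{prop:avoid} gives
\[
e^{-pT}\A_T1\ll e^{\e T-c\e_1t/2}\,V\qquad\text{on }\{V_Q\le Q^3\}.
\]
Now take $s\in\cT$ with $s=c\e_1t/4+O(1)$, and put $T_1=T+s$. On the same set, \eqref{eq:marg} and \eqref{eq:gain} give
\begin{equation}\label{eq:improve}
e^{-pT_1}\A_{T_1}V\ll e^{-cs-pT}\A_TV+e^{s-pT}\A_T1\ll e^{\e T-c^2\e_1t/4}\,V\le e^{-2\delta_0T_1}V .
\end{equation}
Here $\delta_0=c^2\e_1/(16(J+R+1))$, which does not depend on $\e$.

Put $\kappa=\delta_0/3$ and $W=V^{1-\kappa}V_Q^\kappa$. H\"older's inequality gives $\A_sW\le(\A_sV)^{1-\kappa}(\A_sV_Q)^\kappa$ for every $s$. Where $V_Q\le Q^3$, we use \eqref{eq:improve} and $\A_{T_1}V_Q\ll V_Q$ to get
\[
e^{-pT_1}\A_{T_1}W\ll e^{(\kappa-2\delta_0(1-\kappa))T_1}W\le e^{-\delta_0T_1}W .
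\]
Where $V_Q>Q^3$, we use \eqref{eq:step} to get
\[
e^{-pt}\A_tW\ll e^{(\e-c\kappa)t}W\le e^{-c\kappa t/2}W .
\]

Fix $t$ large enough to absorb the implied constants, and put $\delta_1=c\kappa/4$. Then every $y$ has a time $s\in\{t,T_1\}$ with
\[
\A_sW(y)\le C_0^{-1}e^{(p-\delta_1)s}W(y),
\]
where $C_0$ is the constant in \eqref{eq:mult}. Induction on $T'\in\cT$, using $\A_{T'}1\le C_0\A_s\A_{T'-s}1$, now gives a constant $C$ such that
\[
\A_{T'}1\le Ce^{(p-\delta_1)T'}W\le Ce^{(p-\delta_1)T'}V_Q\qquad\text{for all }T'.
\]
This contradicts the definition of $p^+$.
\end{proof}

Combine Proposition~\ref{prop:upper} with Lemma~\ref{lem:wm}, after subtracting $\sup\ph$ and approximating uniformly by Lipschitz functions. We find that for every $\ph\in C_u(Y)$, every $\delta>0$, every $\eta>1-\delta$ and each large fixed $Q$,
\begin{equation}\label{eq:UB}
\A^\ph_TV_Q\ll e^{(P^*(\ph)+\delta)T}V_Q\qquad(T\in\cT).
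\end{equation}

\subsection{The lower bound}
We use the spectral gap for the action of $G$ on $Y$; see \cite[\S4]{Kl} and \cite[\S3]{KM}. It gives $\kappa_0>0$ and an $L^2$ Sobolev norm $\mathcal S$, involving derivatives along $G$ only, such that
\begin{equation}\label{eq:mix}
|\langle f\circ g,f\rangle|\ll\|g\|^{-\kappa_0}\mathcal S(f)^2\qquad\text{for }g\in G\text{ and }\textstyle\int f\,d\nu=0 .
\end{equation}

\begin{prop}\label{prop:lower}
Let $\ph\le0$ be Lipschitz with $p:=P(\ph)>-1$, and let $0<\delta<1$. There is $Q$ such that, for every compact $\Omega\subset Y\setminus Y_Q$,
\[
\liminf_{T\to\infty}\frac1T\log\inf_\Omega Z_T\ge p-(2\|\ph\|_\infty+2)\delta .
\]
\end{prop}

\begin{proof}
Fix $\eta\in(1/2,1)$ with $\eta>-p$. By Proposition~\ref{prop:upper}, \eqref{eq:H} holds for every $\e>0$.

We choose the constants in the following order. Let $J_1\in\N$ be large in terms of $d$ and $\kappa_0$. Take an integer $J_2\ge J_1/\delta$, and put $R=J_1+J_2$. Take $N,J_0$ from Proposition~\ref{prop:avoid}. Take an integer $L\ge J_0/\delta$, and put $J=J_0+LR$. Let $\e_1$ be the smallest of the constants that Proposition~\ref{prop:avoid} gives for the lengths $J_0,\dots,J$. Take $\e$ small in terms of all of these.

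Put $s=J_1t$, $T=J_2t$, $Q=\lceil e^{2Nt}\rceil$ and $f_0=e^{S_T\ph-pT}$. By the definition of $p$, we may take $t\in\cT$ arbitrarily large with $\int f_0\,d\nu\ge e^{-\e T}$. Define
\[
\mathcal M=(\A_t^0)^{J_1}(e^{-pt}\A_t)^{J_2},\qquad\lambda=e^{-(2d+4)\e T},\qquad B=\{\mathcal M1<\lambda\}.
\]

\smallskip\noindent{\bf Observation 1:} $\nu(B^+)\le e^{-Mt}$.

\noindent{\bf Explanation:} Let $A=\{e^{-pT}Z_T\ge\frac12e^{-\e T}\}$. The integral of $e^{-pT}Z_T$ over $A$ is at least $\frac12e^{-\e T}$, and the integrand is $O(e^{\e T}V)$. Since $V\in L^{1+1/d}$, H\"older's inequality gives $\nu(A)\gg e^{-(2d+2)\e T}$.

Convolve $1_A$ with a smooth probability density on the ball of radius $1/t$ in $G$. We obtain $0\le f\le1$ with $\int f\,d\nu=\nu(A)$ and $\mathcal S(f)\le t^{O(1)}$. By Lemma~\ref{lem:dist}(2),
\[
\int_{[-1,2]^{mn}}f_0(u(\theta)y)\,d\theta\gg e^{-\e T}f(y).
\]
Let $\bar f(y)$ be the mean of $f(a_su(\theta)y)$ over $[\frac13,\frac23]^{mn}$. For $y'\in\{y\}^+$, another use of Lemma~\ref{lem:dist}(2) gives
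\[
\mathcal M1(y)\asymp\int_{[0,1]^{mn}}f_0(a_su(\theta)y)\,d\theta\gg\int_{[\frac14,\frac34]^{mn}}f_0(a_su(\theta)y')\,d\theta\gg e^{-\e T}\bar f(y').
\]
Hence $B^+\subset\{\bar f<\nu(A)/2\}$.

The variance of $\bar f$ is the mean over $\theta,\theta'$ of the matrix coefficient of $f-\nu(A)$ at $u(e^{\chi s}(\theta-\theta'))$. By \eqref{eq:mix}, it is at most $t^{O(1)}e^{-c_0s}$, where $c_0>0$ depends only on $d$ and $\kappa_0$. If $c_0J_1\ge M+1$ and $\e$ is small, Chebyshev's inequality gives the claim.

\smallskip
Put $\mathcal N=(\A^0_t)^{J_0}\mathcal M^L$ and $\Omega_0=\{V\le e^{\e_1t/2},\ V_Q\le Q^3\}$.

\smallskip\noindent{\bf Observation 2:} $\mathcal N1_{\Omega_0}\ge e^{-t}$ on $\Omega_0$.

\noindent{\bf Explanation:} Let $y\in\Omega_0$ and $b_i=(\A_t^0)^{J_0}\mathcal M^i1(y)$, so that $b_0=1$. Since $\mathcal M1\ge\lambda(1-1_B)$, Proposition~\ref{prop:avoid} gives
\[
b_{i+1}\ge\lambda(b_i-e^{-\e_1t/2})\qquad(0\le i<L).
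\]
For small $\e$ and large $t$ we have $(\lambda/2)^L\ge e^{-\e_1t/4}$. By induction $b_i\ge(\lambda/2)^i$, and so $\mathcal N1(y)\ge e^{-\e_1t/4}$.

Write $\mathcal N=\cP_1\cdots\cP_J$. The first step is $\A^0_t$, and $\A^0_tV(y)\ll1$. Hence $\cP_1\cdots\cP_jV(y)\ll e^{\e Jt}$ for $1\le j\le J$. Iterating the second inequality in \eqref{eq:step} then gives
\[
\mathcal NV_Q(y)\ll e^{-ct}Q^3+e^{t+\e Jt}Q\ll e^{-ct}Q^3 .
\]
By Markov's inequality, $\mathcal N1_{Y\setminus\Omega_0}(y)\ll e^{\e Jt-\e_1t/2}+e^{-ct}=o(e^{-\e_1t/4})$. The claim follows.

\smallskip
At most $2\delta J$ factors of $\mathcal N$ are the unweighted steps $\A_t^0$, and $\A_t\ge e^{-\|\ph\|_\infty t}\A_t^0$. Also $1\le\delta J$ and $p\le0$. Therefore
\[
\A_{Jt}1_{\Omega_0}\gg e^{(p-(2\|\ph\|_\infty+1)\delta)Jt}\qquad\text{on }\Omega_0 .
\]
Fix $t$ large and iterate, using \eqref{eq:mult}. This gives the required growth rate uniformly on $\Omega_0$. Finally, if $\Omega\subset Y\setminus Y_Q$ is compact, then \eqref{eq:marg} gives $\A^0_{t'}1_{\Omega_0}\ge1/2$ on $\Omega$ for some $t'$. So the same rate holds on $\Omega$.
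\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:pressure}]
The upper bound follows from \eqref{eq:UB}. In case (a) of Definition~\ref{def:adm}, the lower bound follows from Proposition~\ref{prop:lower} by uniform approximation.

In cases (b) and (c), we show that
\begin{equation}\label{eq:tube}
Z_T(y)\ge e^{(\sup\ph-1-o(1))T}
\end{equation}
uniformly for $y=\Lambda+v$ in a compact subset of $Y\setminus X$. Integrating \eqref{eq:tube} gives $P(\ph)\ge\sup\ph-1$. If equality holds, \eqref{eq:tube} is the required lower bound. Otherwise we are in case (a). To prove \eqref{eq:tube}, we keep one vector or one dual vector short, as in \cite{Mi}.

In case (b), the cone $\{(-\theta x^-,x^-):\theta\in[\frac14,\frac34]^{mn},\ x^-\in\R^n\}$ contains arbitrarily large balls. So it contains a point $x\in y$ with $|x^-|\asymp1$. The set of $\theta\in[0,1]^{mn}$ with $|x^++\theta x^-|\le e^{-T/m}$ has measure $\gg e^{-T}$. On this set,
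\[
\ell(a_su(\theta)y)\ll e^{(s-T)/m}+e^{-s/n}\qquad(0\le s\le T).
\]
Hence $S_T\ph(u(\theta)y)=(\sup\ph-o(1))T$, which gives \eqref{eq:tube}.

In case (c), use the cone $\{(w^+,\theta^\top w^+)\}$, with $\theta$ in the same cube. The dual lattice $\Lambda^*$ has a bounded vector $w_0$ with $\dist(w_0\cdot v,\Z)\gg1$. Take two bounded points of $\Lambda^*$ in the cone that differ by $w_0$. One of them, $w$, satisfies $\dist(w\cdot v,\Z)\gg1$ and $|w^+|\asymp1$. The set of $\theta$ with $|w^--\theta^\top w^+|\le e^{-T/n}$ has measure $\gg e^{-T}$. On this set,
\[
1/\ell(a_su(\theta)y)\ll|(a_su(\theta))^{-\top}w|\ll e^{-s/m}+e^{(s-T)/n},
\]
and \eqref{eq:tube} follows again.
\end{proof}

\section{Final Proof II}\label{sec:f2}

We use the notation of Theorem~\ref{thm:dim}. By elementary convex analysis, $I$ is continuous and convex on $[\alpha_-,\alpha_+]$, and there the supremum in \eqref{eq:I} may be restricted to $\mathcal J$. The graph of $I$ over this interval lies in the closed convex hull of the points $(\alpha,I(\alpha))$ with $\alpha=\Pi'(\beta)$, $\beta\in\mathcal J$. At such a point,
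\[
I(\alpha)=\beta\alpha-\Pi(\beta)\le\sup(\beta\ph)-P(\beta\ph)\le1 .
\]
So $0\le I\le1$ on the whole interval. By Jensen's inequality, $\bar\ph=\int\ph\,d\nu$ lies in $[\alpha_-,\alpha_+]$ and $I(\bar\ph)=0$.

Put $\Omega(\eta,Q)=\{V_Q\le2C_\eta Q\}$. By \eqref{eq:marg},
\begin{equation}\label{eq:return}
e^{\eta t}\ge V_Q(y)\quad\Longrightarrow\quad a_tu(\theta)y\in\Omega(\eta,Q)\text{ for some }\theta\in D_t .
\end{equation}

\begin{lem}\label{lem:block}
Let $\alpha\in[\alpha_-,\alpha_+]$ and $\delta>0$. Take $\eta$ close to $1$, then $Q$ large, and then $T\in\cT$ large. For each $y\in\Omega(\eta,Q)$, at least $e^{(d-I(\alpha)-\delta)T}$ words $\theta\in D_T$ satisfy
\[
|S_T\ph(u(\theta)y)-\alpha T|\le\delta T\qquad\text{and}\qquad a_Tu(\theta)y\in\Omega(\eta,Q).
\]
\end{lem}

\begin{proof}
By concatenating words whose lengths are in fixed proportions, it suffices to treat $\alpha=\Pi'(\beta)$. It also suffices to prove the lemma with $O(\delta)$ in place of $\delta$. Choose $\beta'\in(0,1)$ such that $\beta\pm\beta'\in\mathcal J$ and
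\[
\Pi(\beta\pm\beta')\le\Pi(\beta)\pm\beta'\alpha+\beta'\delta/2,
\]
and put $\delta'=\beta'\delta/8$.

Give $\theta\in D_T$ the weight $e^{\beta S_T\ph(u(\theta)y)-dT}$. By Theorem~\ref{thm:pressure}, the total weight is at least $e^{(\Pi(\beta)-\delta')T}$. By \eqref{eq:UB} for $(\beta\pm\beta')\ph$, the words with $|S_T\ph-\alpha T|>\delta T$ have total weight $O(e^{(\Pi(\beta)-3\delta')T})$. By \eqref{eq:UB} for $\beta\ph$, those with $V_Q(a_Tu(\theta)y)>e^{3\delta'T}$ have total weight $O(e^{(\Pi(\beta)-2\delta')T})$.

Each remaining word has weight at most $e^{(\beta\alpha+|\beta|\delta-d)T}$. So at least $e^{(d-I(\alpha)-O(\delta))T}$ words remain. By \eqref{eq:return}, each has a continuation of length $6\delta'T+O(1)$ that ends in $\Omega(\eta,Q)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:dim}]
\emph{Upper bounds.} Fix $\delta>0$, and choose $\beta\in\mathcal J$ with $\beta\alpha-\Pi(\beta)>I(\alpha)-\delta$. Theorem~\ref{thm:pressure} and Markov's inequality give $Q$ and $\delta'>0$ such that
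\begin{equation}\label{eq:LD}
\Leb\{\theta\in[0,1]^{mn}:|S_T\ph(u(\theta)y)-\alpha T|\le2\delta'T\}\le e^{-(I(\alpha)-3\delta)T}
\end{equation}
for large $T$, uniformly for $y$ in compact subsets of $Y\setminus Y_Q$. This gives the upper bound in (3).

Recall that $S_T\ph$ varies by $o(T)$ on cubes of side $e^{-\chi T}$. So the set of $\theta\in[0,1]^{mn}$ with $|S_T\ph-\alpha T|\le\delta'T$ for all $T\ge T_0$ has upper box dimension at most $mn-(I(\alpha)-3\delta)/\chi$. Taking countable unions over $T_0$ and over translates of the cube gives the packing dimension bound in (1).

For (2), integrate \eqref{eq:LD} with $y=y_\xi$ over compact sets of shifts with $y_\xi\notin Y_Q$, and use cubes of side $e^{-\chi T}$ in $(\theta,\xi)$. The omitted shifts are countably many. They contribute dimension at most $mn$, which is less than $m+mn-I(\alpha)/\chi$.

\smallskip
\emph{Lower bounds.} The lower bound in (3) follows from \eqref{eq:return} and Lemma~\ref{lem:block}. The one in (2) follows from (1) and the slicing inequality \cite[Thm.~7.7]{Ma}: a Borel set has Hausdorff dimension at least $m+s$ if its slices have dimension at least $s$ for almost every $\xi$. It remains to prove the lower bound in (1).

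Put $\alpha_j=(1-1/j)\alpha+\bar\ph/j$ and $\delta_j=1/(4j)$. Then $I(\alpha_j)\le1-4\delta_j$ and $I(\alpha_j)\to I(\alpha)$. Apply Lemma~\ref{lem:block} to $(\alpha_j,\delta_j)$. We obtain $\eta_j>1-\delta_j$, an integer $Q_j$, the set $\Omega_j=\Omega(\eta_j,Q_j)$ and a length $T_j$, which we take so that $T_j\to\infty$.

We choose the digits of $\theta$ at random. Begin with a word that takes $y$ into $\Omega_1$. During \emph{stage $j$}, repeatedly append a word chosen uniformly among those that Lemma~\ref{lem:block} provides at the current grid. All the grids visited are non-torsion.

To pass to the next stage, let $V'$ be the height function defining $\Omega_{j+1}$. The law of $k$ consecutive words of stage $j$ has density at most $e^{(1-3\delta_j)kT_j}$ with respect to the uniform law on $D_{kT_j}$. By \eqref{eq:marg}, the expected value of $V'$ after these words, starting from a grid $x$, is at most
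\[
C_{\eta_{j+1}}e^{-2\delta_jkT_j}V'(x)+b\le\tfrac12V'(x)+b,
\]
for a large fixed $k$ and a constant $b=b(j,k)$. While $V'>4b$, this expectation contracts by the factor $3/4$. Since $1\le V'<\infty$ along the process, it almost surely visits $\{V'\le4b\}$ at arbitrarily late times.

From that set, \eqref{eq:return} gives a word of a fixed length $t_j$ leading into $\Omega_{j+1}$. We append it at the first such visit after time $j(t_1+\dots+t_j+T_{j+1})$, and then begin stage $j+1$.

Almost surely every stage ends. Up to time $T$, the connecting words and the last incomplete word have total length $o(T)$. Therefore, almost surely, $T^{-1}S_T\ph(u(\theta)y)\to\alpha$, and the initial word of $\theta$ of length $T$ has probability at most $e^{-(d-I(\alpha)-o(1))T}$. Words of length $T$ correspond to dyadic cubes of side $e^{-\chi T}$. The mass distribution principle now gives Hausdorff dimension at least $(d-I(\alpha))/\chi=mn-I(\alpha)/\chi$.
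\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:main}]
The function $\ph_\e$ takes values in $[0,1]$. It equals $1$ when $\ell$ is small and $0$ when $\ell$ is large. So $\beta\ph_\e$ is admissible for every real $\beta$, by (b) or (c), and we may take $\mathcal J=\R$. Theorem~\ref{thm:pressure} gives
\[
\max\{\beta,0\}-1\le\Pi(\beta)\le\max\{\beta,0\},
\]
so $[\alpha_-,\alpha_+]=[0,1]$. Now apply Lemma~\ref{lem:Dani} and Theorem~\ref{thm:dim}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:sing}]
Take $\ph=\max\{0,1-\ell\}\in C_u(Y)$. As in the previous proof, $[\alpha_-,\alpha_+]=[0,1]$. A pair is singular on average exactly when its time averages of $\ph$ tend to $1$. Since $I(1)\le1$, Theorem~\ref{thm:dim} gives Hausdorff dimension at least $mn-1/\chi$. The matching bound for the packing dimension is in \cite[\S2.5]{Ag}.
\end{proof}

\end{document}
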